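\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Gm}{{\bf G}_m}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title[Primitive tuples and open orbits]{Primitive tuples of dominant weights:\\ a geometric criterion and the maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.\,L.\,Popov proved that an open orbit of a semisimple group $G$ in a multiple flag variety makes the corresponding tuple of dominant weights primitive, and he proved the converse under an ampleness hypothesis. We give a criterion for primitiveness that requires no hypothesis. For simple $G$ we show that ampleness is automatic once the length of the tuple exceeds the rank. We also compute, for every $G$, the maximal length of a primitive tuple. It equals the maximal number of factors in a multiple flag variety with an open orbit. It is $l+2$ in type ${\sf A}_l$ and $4+\lfloor\log_2(l/3)\rfloor$ in types ${\sf B}_l$, ${\sf C}_l$, ${\sf D}_l$.
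\end{abstract}

\maketitle

The paper \cite{P2} relates two properties of a tuple of dominant weights of a semisimple group. The first is that certain tensor products never have two linearly independent invariants. The second is that a product of flag varieties has an open orbit. The second property implies the first, but the converse is proved there only conditionally. Our aim is to find the unconditional form of this relation and to deduce from it how long such tuples can be. Sections \ref{basic}--\ref{notation} contain the definitions, examples, and the known facts that we use. The results are stated and compared with earlier work in Section \ref{main}, and the subsequent sections prove them.

Throughout, the ground field $k$ is algebraically closed of characteristic zero, and $G$ is a connected simply connected semisimple group of rank $l$.

\section{Basic definitions}\label{basic}

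Choose a maximal torus $T$ in a Borel subgroup $B$ of $G$, and let $W$ be the Weyl group. For a dominant weight $\mu$, let $E_\mu$ be the simple module with highest weight $\mu$, let $v_\mu$ be a highest vector, and let $P_\mu$ be the stabilizer of the line $kv_\mu$. Put
$$c^0_{\mu_1,\ldots,\mu_d}:=\dim(E_{\mu_1}\otimes\ldots\otimes E_{\mu_d})^G.$$
The symbol $\lambda=(\lambda_1,\ldots,\lambda_d)$ always denotes a tuple of \emph{nonzero} dominant weights. We attach to it the varieties
$$Y_\lambda:=G/P_{\lambda_1}\times\ldots\times G/P_{\lambda_d},\qquad
X_\lambda:=\overline{Gv_{\lambda_1}}\times\ldots\times\overline{Gv_{\lambda_d}},$$
on which $G$ acts diagonally.

\begin{definition}[\cite{P2}]
The tuple $\lambda$ is \emph{primitive} if $c^0_{n_1\lambda_1,\ldots,n_d\lambda_d}\leqslant1$ for all integers $n_1,\ldots,n_d\geqslant0$. The supremum of the lengths $d$ of primitive tuples is denoted by $\prim(G)$.
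\end{definition}

For a cocharacter $\tau$ of $T$, let $P(\tau)\supset T$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\alpha,\tau\rangle\geqslant0$. Let $L(\tau)$ be the centralizer of $\tau$, and let $U(\tau)$ be the unipotent radical of $P(\tau)$.

\begin{definition}\label{red}
Let $w=(w_1,\ldots,w_d)\in W^d$ and $y_i:=w_iP_{\lambda_i}\in G/P_{\lambda_i}$. The pair $(\tau,w)$ is a \emph{reduction} of $\lambda$ if
\begin{enumerate}
\item[(R1)] $\langle w_i\lambda_i,\tau\rangle\geqslant0$ for every $i$;
\item[(R2)] $G\cdot\bigl(P(\tau)y_1\times\ldots\times P(\tau)y_d\bigr)$ is dense in $Y_\lambda$.
\end{enumerate}
For a reduction we put
$$I:=\{i\mid\langle w_i\lambda_i,\tau\rangle=0\},\qquad Y_\lambda(\tau,w):=\prod_{i\in I}L(\tau)y_i .$$
Thus $Y_\lambda(\tau,w)$ is a multiple flag variety of $L(\tau)$. It is a point if $I=\varnothing$.
\end{definition}

\begin{remark}
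Condition (R2) says that we have a dominant pair in the sense of Ressayre \cite{Re}. It means that general translates of the subvarieties $P_{\lambda_i}w_i^{-1}P(\tau)/P(\tau)$ of $G/P(\tau)$ have a common point. So it can be tested by multiplying Schubert classes.
\end{remark}

\section{Examples}

\begin{example}\label{triv}
For $\tau=0$ and any $w$ we get a reduction, with $L(\tau)=G$ and $Y_\lambda(\tau,w)=Y_\lambda$.
\end{example}

\begin{example}\label{sharp}
Let $G={\bf SL}_{l+1}$ and $3\leqslant d\leqslant l$. Let every $\lambda_i$ be $m\varpi_1+\rho$, where $\varpi_1$ is the highest weight of $k^{l+1}$ and $\rho$ is the sum of the fundamental weights. Then $Y_\lambda=(G/B)^d$ has dimension greater than $\dim G$, so it has no open orbit.

Take $\tau(t)={\rm diag}(t,\ldots,t,t^{-l})$, so that $P(\tau)$ is the stabilizer of a hyperplane $H$. The complete flags whose line lies in $H$ form the closure of an orbit $P(\tau)uB/B$, where $u\in W$ and $\langle u\varpi_1,\tau\rangle=1$. Any $d$ lines lie in a hyperplane, so (R2) holds for $w=(u,\ldots,u)$. For large $m$ we obtain a reduction with $I=\varnothing$. By Theorem \ref{crit} below, $\lambda$ is then primitive.
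\end{example}

\begin{example}
Let $G$ be of type ${\sf B}_l$, ${\sf C}_l$, or ${\sf D}_l$. We shall see in Section \ref{classical} that $G$ has an open orbit on the tuples of isotropic subspaces of dimensions $1,1,1,3,6,12,\ldots,3\cdot2^j$ whenever $3\cdot2^j\leqslant l$. In contrast, for these groups a power $(G/P)^d$ with $P\neq G$ never has an open orbit if $d\geqslant4$, see \cite{P1}.
\end{example}

\section{Notation and conventions}\label{notation}

$\bullet$ The fundamental weights $\varpi_1,\ldots,\varpi_l$ and the coordinates of roots are those of \cite{Bo}. We assume $l\geqslant3$ in type ${\sf B}_l$, $l\geqslant2$ in type ${\sf C}_l$, and $l\geqslant4$ in type ${\sf D}_l$. The support of $\mu=\sum m_j\varpi_j$ is $\supp(\mu)=\{j\mid m_j\neq0\}$. The highest weight of $E_\mu^*$ is $\mu^*$. The rational span of the weights is $\mathcal X_{\mathbb Q}$. A representative of $w\in W$ in $G$ is denoted by $\dot w$, and $\mathfrak g={\rm Lie}(G)$.

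\smallskip
$\bullet$ The action of $G$ on $X_\lambda$ is \emph{ample} if $k(X_\lambda)^G$ is algebraic over the field of fractions of $k[X_\lambda]^G$. It is \emph{stable} if general orbits are closed. The torus $\Gm^d$ acts on $X_\lambda$ by rescaling the factors.

\smallskip
$\bullet$ We use the following results of Popov. Their numbers refer to the arXiv version of \cite{P2}.
\begin{enumerate}
\item[(P1)] If $Y_\lambda$ has an open orbit, then $\lambda$ is primitive. The converse holds if the action on $X_\lambda$ is ample. The action is ample if all the $\lambda_i$ are fundamental (Theorems 1 and 4).
\item[(P2)] The $\Gm^d$-weight space of degree $(n_1,\ldots,n_d)$ in $k[X_\lambda]$ is $\bigotimes_iE_{n_i\lambda_i}^*$. The tuple $\lambda$ is primitive if and only if $X_\lambda\git G$ has an open $\Gm^d$-orbit (Section 5 and Lemma 1).
\item[(P3)] Let $G$ be simple. If, for some $w_i\in W$, the convex cone generated by $w_1\lambda_1,\ldots,w_d\lambda_d$ is $\mathcal X_{\mathbb Q}$, then the action on $X_\lambda$ is stable and general stabilizers are finite (proof of Theorem 5).
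\item[(P4)] If $Y_\lambda$ has an open orbit and $G$ is of type ${\sf A}_l$, ${\sf B}_l$, ${\sf C}_l$, ${\sf D}_l$, ${\sf E}_6$, ${\sf E}_7$, ${\sf E}_8$, ${\sf F}_4$, ${\sf G}_2$, then $d$ is at most $l+2$, $l+1$, $l+1$, $l$, $4$, $4$, $4$, $3$, $2$ respectively (Theorem 2).
\item[(P5)] The variety $(G/P_{\varpi_j})^d$ has an open orbit if $d\leqslant2$, and also if $(G,j,d)$ is $({\sf A}_l,1,l+2)$, $({\sf C}_2,1,3)$, $({\sf E}_6,1,4)$, or $({\sf E}_7,7,3)$. In types ${\sf E}_7$ and ${\sf E}_8$ there are no other cases (Bruhat decomposition and Theorem 3, which is proved in \cite{P1}).
\item[(P6)] The tuples $(\mu_1,\ldots,\mu_d)$ with $c^0_{\mu_1,\ldots,\mu_d}\neq0$ form a monoid (Corollary of Theorem 12).
\end{enumerate}

$\bullet$ We also use the PRV theorem of Kumar \cite{K} and Mathieu \cite{M}. For dominant $\mu_i$ and any $w_i\in W$, it says that the dominant weight in the orbit $W(w_1\mu_1+\ldots+w_n\mu_n)$ is the highest weight of a submodule of $E_{\mu_1}\otimes\ldots\otimes E_{\mu_n}$. It is proved there for $n=2$, and the general case follows by induction.

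\section{Main results}\label{main}

Example \ref{sharp} shows that ampleness cannot simply be deleted from (P1). A criterion valid for all tuples is obtained by allowing Levi subgroups.

\begin{theorem}\label{crit}
The following properties are equivalent:
\begin{enumerate}
\item[\rm(i)] $\lambda$ is primitive;
\item[\rm(ii)] $\lambda$ has a reduction $(\tau,w)$ such that $Y_\lambda(\tau,w)$ contains an open $L(\tau)$-orbit.
\end{enumerate}
\end{theorem}

The first assertion of (P1) is the case $\tau=0$ of (ii)$\Rightarrow$(i). The idea of passing to a Levi subgroup comes from the study of the tensor cone \cite{BS}, \cite{BK}. The closest results are those of Ressayre \cite{Re} and Roth \cite{Ro}, who describe quotients and multiplicities on the faces of that cone in terms of Levi subgroups. In Theorem \ref{crit} a single pair $(\tau,w)$ accounts for all $(n_1,\ldots,n_d)$, and the inequalities (R1) hold factor by factor. This yields part (i) of the next theorem, in which only orbits of $G$ itself appear.

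\begin{theorem}\label{conv}
\begin{enumerate}
\item[\rm(i)] If $\lambda$ is primitive, then there are $j_i\in\supp(\lambda_i)$ such that $G/P_{\varpi_{j_1}}\times\ldots\times G/P_{\varpi_{j_d}}$ contains an open $G$-orbit.
\item[\rm(ii)] Let $G$ be simple and $d>l$. Then $\lambda$ is primitive if and only if $Y_\lambda$ contains an open $G$-orbit.
\end{enumerate}
\end{theorem}

Part (ii) follows from (P1) and part (i) of the next theorem, which concerns Problem 2 of \cite{P2}.

\begin{theorem}\label{amp}
Let $G$ be simple.
\begin{enumerate}
\item[\rm(i)] If $d>l$, then $k(X_\lambda)^G$ is the field of fractions of $k[X_\lambda]^G$. In particular, the action on $X_\lambda$ is ample.
\item[\rm(ii)] If $d\geqslant2l$, then this action is stable and general stabilizers are finite.
\end{enumerate}
\end{theorem}

By Example \ref{sharp}, the inequality $d>l$ in Theorems \ref{conv} and \ref{amp} cannot be weakened in type ${\sf A}_l$, $l\geqslant3$. The inequality $d\geqslant2l$ cannot be weakened in types ${\sf A}_l$, ${\sf B}_l$, ${\sf C}_l$, see Remark \ref{stabsharp}. For the related question of stability of the action on a power of one variety, see \cite{A}.

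A fundamental weight belongs to a single simple factor of $G$. Hence (P1) and Theorem \ref{conv}(i) give the following.

\begin{corollary}
The number $\prim(G)$ is the largest $d$ for which some $Y_\lambda$ with $d$ factors contains an open orbit. It is attained on a tuple of fundamental weights, and it is the sum of the corresponding numbers for the simple factors of $G$.
\end{corollary}

\begin{theorem}\label{length}
For simple $G$, the number $\prim(G)$ is given by Table $1$.
\end{theorem}

\begin{center}
{\sc Table 1}\\[2mm]
\begin{tabular}{c||c|c|c|c|c|c|c}
type of $G$&${\sf A}_l$&${\sf B}_l$, ${\sf C}_l$, ${\sf D}_l$&${\sf E}_6$&${\sf E}_7$&${\sf E}_8$&${\sf F}_4$&${\sf G}_2$\\ \hline
$\prim(G)$&$l+2$&$4+\lfloor\log_2(l/3)\rfloor$&$4$&$3$&$3$&$3$&$2$
\end{tabular}
\end{center}
\medskip

The earlier bounds involve the separation index $\sep(G)$. This is the least size of a family of closed Weyl chambers such that every nonzero linear function is positive, away from the origin, on one of them. In \cite{P2} the action on $X_\lambda$ is shown to be stable, hence ample, for $d\geqslant\sep(G)$, and it is deduced that $\prim(G)\leqslant\sep(G)+1$. The index was studied further in \cite{ZM} and \cite{Bib}.

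No estimate of $\sep(G)$ can lead to Table 1. Indeed, $\sep(G)\geqslant l+1$ for all simple $G$ by \cite{P2}. Moreover $\sep({\sf A}_l)\geqslant l(l+1)$, because a root of ${\sf A}_l$ is positive on a closed chamber, away from the origin, only if it is the highest root for that chamber. So the value in Table 1 is smaller than $\sep(G)+1$ for every simple $G\neq{\bf SL}_2$.

Theorem \ref{length} also replaces the bounds (P4) for open orbits by exact values. In types ${\sf B}_l$, ${\sf C}_l$, ${\sf D}_l$ these are logarithmic rather than linear in $l$. Work on open orbits since \cite{P2} includes the classification of the powers $(G/P)^d$ outside type ${\sf A}$ by Devyatov \cite{D} and the results in type ${\sf A}$ of Coskun, Hadian, and Zakharov \cite{CHZ} and of Coskun and G\"und\"uz \cite{CG}; see also the survey \cite{S}. We do not list all the $Y_\lambda$ that have an open orbit, so Problem 1 of \cite{P2} is not settled here.

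\section{Proof of Theorem \ref{crit}}

Let $(\tau,w)$ be a reduction of $\lambda$. Put $X:=X_\lambda$, $L:=L(\tau)$, $e_i:=\dot w_iv_{\lambda_i}$, and
$$Z=Z(\tau,w):=Z_1\times\ldots\times Z_d\subset X,\qquad
Z_i:=\begin{cases}k^\times Le_i&\text{if }i\in I,\\ \{0\}&\text{if }i\notin I.\end{cases}$$
The set $Z$ is an orbit of $L^d\times\Gm^d$, hence irreducible, and $\tau$ fixes it pointwise. The fibers of the natural $L$-equivariant map $Z\to Y_\lambda(\tau,w)$ are the $\Gm^d$-orbits.

\begin{lemma}\label{fin}
The natural $\Gm^d$-equivariant morphism $\overline Z\git L\to X\git G$ is finite and dominant.
\end{lemma}

\begin{proof}
For $u\in U(\tau)$ and $g\in L$ we have
\begin{equation}\label{limit}
\tau(t)uge_i=t^{\langle w_i\lambda_i,\tau\rangle}\bigl(\tau(t)u\tau(t)^{-1}\bigr)ge_i,\qquad \lim_{t\to0}\tau(t)u\tau(t)^{-1}=1 .
\end{equation}
By (R1), for every $x\in X^+:=\prod_ik^\times P(\tau)e_i$ the limit $\lim_{t\to0}\tau(t)x$ exists and lies in $Z$. So a $G$-invariant regular function that vanishes on $Z$ vanishes on $GX^+$. This set is dense in $X$ by (R2), which proves dominance.

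Luna's theorem \cite{Lu} says that $X^H\git N_G(H)\to X\git G$ is finite for every reductive subgroup $H$ of $G$. Take $H=\tau(\Gm)$. Then $L$ has finite index in $N_G(H)$, and $\overline Z\git L$ is a closed subvariety of $X^H\git L$. This proves finiteness.
\end{proof}

\begin{lemma}\label{min}
Choose the reduction $(\tau,w)$ so that $\dim Z$ is minimal. Then the $L$-orbits of all points in some nonempty open subset of $Z$ are closed in $\overline Z$.
\end{lemma}

\begin{proof}
Suppose that the points with nonclosed orbit are dense in $Z$, and let $z$ be such a point. By the Hilbert--Mumford theorem \cite[Theorem 4.2]{Bir}, there are $g\in L$ and a cocharacter $\sigma$ of $T$ such that $\lim_{t\to0}\sigma(t)gz$ exists and does not lie in $Lz$. Put $Q:=L\cap P(\sigma)$, and let $W_L$ be the Weyl group of $L$. The Bruhat decomposition of $L$ gives elements $u_i\in W_L$, $i\in I$, such that
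$$gz\in Z^+:=\prod_{i\in I}k^\times Q\dot u_ie_i\times\prod_{i\notin I}\{0\}.$$
From the properties of the limit and the analogue of \eqref{limit} for $\sigma$ we get
\begin{equation}\label{sigma}
\langle u_iw_i\lambda_i,\sigma\rangle\geqslant0\ \text{ for all }i\in I,\qquad\text{and $\sigma$ acts nontrivially on $Z$}.
\end{equation}
As $z$ varies, only finitely many $Q$ and $(u_i)$ occur. So we can fix $\sigma$ and $(u_i)_{i\in I}$ that satisfy \eqref{sigma} and for which $LZ^+$ is dense in $Z$.

For $i\notin I$, choose $u_i\in W_L$ so that $Qu_iy_i$ is dense in $Ly_i$. Put $C:=\prod_{i=1}^dQu_iy_i$. Then $L\cdot C$ is dense in $\prod_{i=1}^dLy_i$.

Now let $\tau':=m\tau+\sigma$ with $m$ large, and let $w_i':=u_iw_i$. Then
$$P(\tau')=U(\tau)Q,\qquad L(\tau')=L\cap L(\sigma).$$
By \eqref{sigma}, the pair $(\tau',w')$ satisfies (R1), with strict inequality for $i\notin I$. It satisfies (R2) because
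$$L\cdot\prod_iP(\tau')u_iy_i=U(\tau)^d\cdot(L\cdot C)$$
is dense in $\prod_iP(\tau)y_i$. So it is a reduction. The set $Z(\tau',w')$ lies in $\overline Z$ and is fixed pointwise by $\sigma$. By \eqref{sigma} its dimension is less than $\dim Z$, a contradiction.
\end{proof}

Assume that (ii) of Theorem \ref{crit} holds. Then $L\times\Gm^d$ has a dense orbit in $\overline Z$, so every $\Gm^d$-weight space of $k[\overline Z]^L$ has dimension at most $1$. By Lemma \ref{fin} the same is true for $k[X]^G$. By (P2), $\lambda$ is primitive.

Assume that (i) holds. Reductions exist by Example \ref{triv}; choose one as in Lemma \ref{min}. By (P2) and Lemma \ref{fin}, the variety $\overline Z\git L$ has an open $\Gm^d$-orbit. Let $z,z'\in Z$ lie over this orbit and have closed $L$-orbits. By Lemma \ref{min}, these conditions hold on a nonempty open subset of $Z$. For some $t\in\Gm^d$ the points $tz$ and $z'$ have the same image in $\overline Z\git L$. Their $L$-orbits are closed, so they coincide. Thus $L\times\Gm^d$ has a dense orbit in $Z$, and $L$ has a dense orbit in $Y_\lambda(\tau,w)$. \qed

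\section{Proof of Theorem \ref{conv}}

As noted in Section \ref{main}, only (i) needs a separate argument. Take a reduction $(\tau,w)$ as in Theorem \ref{crit}(ii). Choose $j_i\in\supp(\lambda_i)$ so that $\langle w_i\varpi_{j_i},\tau\rangle$ is maximal. By (R1) this number is nonnegative, and it is positive if $i\notin I$.

Put $\mu:=(\varpi_{j_1},\ldots,\varpi_{j_d})$. The projection $Y_\lambda\to Y_\mu$ is equivariant and surjective, so $(\tau,w)$ is a reduction of $\mu$. Its index set is contained in $I$. Hence $Y_\mu(\tau,w)$ is an $L(\tau)$-equivariant image of $Y_\lambda(\tau,w)$, and it has an open orbit. By Theorem \ref{crit}, $\mu$ is primitive. Its entries are fundamental, so $Y_\mu$ has an open orbit by (P1). \qed

\section{Proof of Theorem \ref{amp}}

A lemma of R.\,Suter in \cite{P2} gives a nonnegative linear relation among suitable $W$-conjugates of any $l+1$ weights. We need a relation in which a prescribed weight actually occurs. It is supplied by the conic form of B\'ar\'any's colorful Carath\'eodory theorem \cite{Ba}: if $x\in\mathbb R^l$ lies in the convex cone generated by each of the sets $S_1,\ldots,S_l\subset\mathbb R^l$, then it lies in the cone generated by some $x_1\in S_1,\ldots,x_l\in S_l$.

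\begin{lemma}\label{color}
Let $G$ be simple, and let $\lambda_1,\ldots,\lambda_l$ be nonzero dominant weights.
\begin{enumerate}
\item[\rm(i)] Every $x\in\mathcal X_{\mathbb Q}$ has the form $\sum_{i=1}^lq_iw_i\lambda_i$ with $w_i\in W$ and rational $q_i\geqslant0$.
\item[\rm(ii)] For every dominant $\nu$ there are integers $m>0$ and $n_i\geqslant0$ such that $c^0_{m\nu,n_1\lambda_1,\ldots,n_l\lambda_l}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $W\lambda_i$ add up to zero, so the cone they generate is a linear subspace. It is the whole space, since $W$ acts irreducibly. Now (i) follows from B\'ar\'any's theorem; the coefficients can be taken rational because all the vectors are rational. For (ii), apply (i) to $x=\nu^*$, clear denominators, and use the PRV theorem.
\end{proof}

We prove part (i) of the theorem. Let $P_i'$ be the commutator subgroup of $P_{\lambda_i}$, and let $A$ be the algebra of regular functions on $G^d$ invariant under right translations by $P_1'\times\ldots\times P_d'$. The algebra $k[G^d]$ is factorial and its units are constant. The same holds for $A$, since the $P_i'$ are connected and have no nontrivial characters, see \cite[\S3]{PV}. There is a grading
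$$A=\bigoplus_\mu A_\mu,\qquad A_\mu\simeq E_{\mu_1}^*\otimes\ldots\otimes E_{\mu_d}^*,$$
where $\mu$ runs over the tuples of dominant weights with $\supp(\mu_i)\subseteq\supp(\lambda_i)$. Put $\Lambda:=\mathbb Z\lambda_1\times\ldots\times\mathbb Z\lambda_d$. Let $D\subset T^d$ be the common kernel of the characters in $\Lambda$, acting on $A_\mu$ through $\mu$. By (P2), the orbit map $G^d\to X_\lambda$ identifies $k[X_\lambda]$ with $\bigoplus_{\mu\in\Lambda}A_\mu=A^D$.

We claim that for each such $\mu$ there are an integer $m>0$ and a nonzero homogeneous $h\in A^G$ with
\begin{equation}\label{h}
m\mu+\deg h\in\Lambda .
\end{equation}
Choose an integer $a$ so that all $\nu_i:=a\lambda_i-\mu_i$ are dominant. As $d>l$, we can apply Lemma \ref{color}(ii) to $\nu_i$ and $l$ of the weights $\lambda_j$, $j\neq i$. This gives $m_i>0$ and a nonzero homogeneous $h_i\in A^G$ whose degree is congruent to $(0,\ldots,-m_i\mu_i,\ldots,0)$ modulo $\Lambda$. Then $m=\prod m_i$ and $h=\prod h_i^{m/m_i}$ satisfy \eqref{h}.

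Write a nonzero $\varphi\in k(X_\lambda)^G$ as $p/q$ with $p,q\in A$ coprime. Since $\varphi$ is invariant under $G\times D$, the elements $p$ and $q$ are semi-invariants of $G\times D$ of the same weight. In particular, they lie in $A^G$. Let $\mu$ be the degree of a nonzero homogeneous component of $q$, and take $m$ and $h$ as in \eqref{h}. Then $pq^{m-1}h$ and $q^mh$ lie in $A^{G\times D}=k[X_\lambda]^G$, and their ratio is $\varphi$. This proves (i).

For (ii), choose $x\in\mathcal X_{\mathbb Q}$ outside all proper subspaces spanned by subsets of $\bigcup_iW\lambda_i$. By Lemma \ref{color}(i),
$$x=\sum_{i=1}^lq_iw_i\lambda_i,\qquad -x=\sum_{i=l+1}^{2l}q_iw_i\lambda_i,\qquad q_i\geqslant0 .$$
By the choice of $x$, the vectors $w_1\lambda_1,\ldots,w_l\lambda_l$ form a basis and $q_1,\ldots,q_l>0$. So the cone generated by $w_1\lambda_1,\ldots,w_{2l}\lambda_{2l}$ contains $-x$ and a neighborhood of $x$. It is therefore all of $\mathcal X_{\mathbb Q}$. (This is an instance of the colorful Steinitz theorem, cf.\ \cite{JMS}.) It remains to apply (P3). \qed

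\begin{remark}\label{stabsharp}
Any $l$ vectors and $l-1$ covectors of $k^{l+1}$ are fixed by a one-parameter group of transvections. In types ${\sf C}_l$ and ${\sf B}_l$, let $K$ be the orthogonal complement of $2l-1$ vectors of the standard module. These vectors are annihilated by the nonzero subspace $S^2K$, respectively $\Lambda^2K$, of $\mathfrak g$. So in these three types the conclusion of Theorem \ref{amp}(ii) can fail for $d=2l-1$.
\end{remark}

\section{Proof of Theorem \ref{length}: classical groups}\label{classical}

By the Corollary of Theorem \ref{conv}, we must find the largest number of factors in a multiple flag variety with an open orbit. For the upper bound it suffices to consider maximal parabolic subgroups. Types ${\sf A}_l$ and ${\sf C}_2$ are settled by (P4) and (P5).

Let $G$ be of type ${\sf B}_l$, ${\sf C}_l$, or ${\sf D}_l$ with $l\geqslant3$. Let $V$ be its standard module, equipped with the invariant bilinear form. For $1\leqslant a\leqslant l$, let $F_a$ be the variety of isotropic $a$-dimensional subspaces of $V$; in type ${\sf D}_l$ the symbol $F_l$ stands for either of its two components. Every $F_a$ is a flag variety of $G$, and every $G/P_{\varpi_j}$ is one of the $F_a$. Call $(a_1,\ldots,a_d)$ \emph{open} if $F_{a_1}\times\ldots\times F_{a_d}$ has an open orbit for some choice of components. Subtuples and permutations of open tuples are open.

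Put $\eps=1$ in types ${\sf B}_l$, ${\sf C}_l$ and $\eps=-1$ in type ${\sf D}_l$. Put
$$M:=4l+\eps,\qquad f(t):=t(M-3t).$$
Then $2\dim F_a=f(a)$. So every open tuple satisfies
\begin{equation}\label{dim}
\sum_if(a_i)\leqslant2\dim G=2l(2l+\eps).
\end{equation}
Define $b_j$ and $s_j:=b_1+\ldots+b_j$ by $b_1=b_2=b_3=1$ and $b_{j+1}=s_j$ for $j\geqslant3$. By induction,
\begin{equation}\label{seq}
s_j=3\cdot2^{j-3},\qquad3(b_1^2+\ldots+b_j^2)=s_j^2\qquad(j\geqslant3).
\end{equation}
We have to prove that, for $d\geqslant4$, an open $d$-tuple exists if and only if $b_d=3\cdot 2^{d-4}\leqslant l$.

\begin{lemma}
If $d\geqslant4$ and $b_d\leqslant l$, then $(b_1,\ldots,b_d)$ is open.
\end{lemma}

\begin{proof}
Let $K=K_1\oplus\ldots\oplus K_d$ with $\dim K_i=b_i$. Consider the bilinear forms on $K$, of the same symmetry as the form on $V$, with the following properties. Every $K_i$ is isotropic; no two of the lines $K_1,K_2,K_3$ are orthogonal; and for $j\geqslant4$ the pairing of $K_j$ with $K_1\oplus\ldots\oplus K_{j-1}$ is nondegenerate.

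These forms make up one orbit of $\prod{\bf GL}(K_i)$. Indeed, one normalizes the first three pairings by rescaling the lines, and then uses ${\bf GL}(K_4),\ldots,{\bf GL}(K_d)$ in turn. The condition for $j=d$ shows that these forms are nondegenerate. Since $\dim K=2b_d\leqslant\dim V$, the space $K$ with such a form embeds isometrically in $V$.

Hence the tuples of isotropic subspaces of $V$ of dimensions $b_i$ that satisfy the same conditions form a nonempty open set, and the sum of the subspaces in such a tuple is direct. By Witt's theorem this set is one orbit of the full isometry group of $V$. So it consists of at most two $G$-orbits.
\end{proof}

For the converse we need a form of Karamata's inequality. Let $x_1\leqslant\ldots\leqslant x_n$ and $x_1',\ldots,x_n'$ be real numbers with $\sum_{i\leqslant j}x_i\geqslant\sum_{i\leqslant j}x_i'$ for all $j$. Let $\phi$ be a concave function on $\mathbb R$. If $\phi$ is nondecreasing, or if the two total sums are equal, then
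\begin{equation}\label{kar}
\sum_i\phi(x_i)\geqslant\sum_i\phi(x_i').
\end{equation}
To see this, apply Abel summation to the inequalities $\phi(x_i)-\phi(x_i')\geqslant\phi_+'(x_i)(x_i-x_i')$.

\begin{lemma}\label{sum}
If $(a_1,\ldots,a_n)$ is open, then $S:=a_1+\ldots+a_n\geqslant\min(s_n,2l)$.
\end{lemma}

\begin{proof}
This is clear for $n\leqslant3$, and we use induction on $n$. Let $n\geqslant4$ and $a_1\leqslant\ldots\leqslant a_n$, and suppose that $S<\min(s_n,2l)$. By the inductive hypothesis, $a_1+\ldots+a_j\geqslant s_j$ for $j<n$. In particular, $t:=S-s_{n-1}$ satisfies $0<t<s_{n-1}$. Apply \eqref{kar} with $\phi(x)=-x^2$ to the tuples $(a_1,\ldots,a_n)$ and $(b_1,\ldots,b_{n-1},t)$. By \eqref{seq} we get
\begin{equation}\label{neg}
3\sum_ia_i^2-S^2\leqslant s_{n-1}^2+3t^2-(s_{n-1}+t)^2=2t(t-s_{n-1})<0 .
\end{equation}

Let $N=\dim V$. Put $\delta=1$ in the symplectic case and $\delta=-1$ in the orthogonal case. Then $M=2N+\delta$, and $\mathfrak g$ is identified with $S^2V$, respectively $\Lambda^2V$. Let $(U_1,\ldots,U_n)$ be a point of the open orbit and $K:=(\sum U_i)^\perp$. The subspace $S^2K$, respectively $\Lambda^2K$, of $\mathfrak g$ annihilates every $U_i$, and $\dim K\geqslant N-S$. So twice the dimension of the stabilizer of this point is at least $(N-S)(N-S+\delta)$. But twice this dimension equals
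$$N(N+\delta)-\sum_if(a_i)=(N-S)(N-S+\delta)+3\sum_ia_i^2-S^2 .$$
This contradicts \eqref{neg}.
\end{proof}

Call two factors $F_a$ and $F_{a'}$ \emph{dual} if $a=a'$ and the pairing between their general members is nondegenerate. Two factors with $a=a'<l$ are always dual.

\begin{lemma}\label{moves}
\begin{enumerate}
\item[\rm(i)] Let $a\leqslant a'$, and suppose that $F_a$ and $F_{a'}$ are not dual. Then there is a dominant equivariant rational map $F_a\times F_{a'}\dashrightarrow F_e$, where $e=\max(a'-a,1)$. So replacing these two factors by $F_e$ preserves the existence of an open orbit.
\item[\rm(ii)] A product of two pairs of dual factors has no open orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Send $(U,U')$ to $U'\cap U^\perp$. If $a<a'$, this space has dimension $a'-a$ for a general pair. If $a=a'$, then $G$ is of type ${\sf D}_l$, $a=l$, and general $U$ and $U'$ meet in a line. The map is dominant because $F_e$ is homogeneous.

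(ii) If $U$ and $U'$ are paired nondegenerately, let $h(U,U')\in\mathfrak g$ act as $1$ on $U$, as $-1$ on $U'$, and as $0$ on $(U+U')^\perp$. Put $h=h(U_1,U_2)$ and $h'=h(U_3,U_4)$. Then ${\rm tr}(hh')$ is an invariant rational function of $(U_1,\ldots,U_4)$. If it were constant, $h$ would be orthogonal, for the trace form, to all differences of conjugates of $h'$. These differences span a nonzero submodule of $\mathfrak g$, hence all of $\mathfrak g$. This is impossible, since the trace form is nondegenerate.
\end{proof}

Now let $d$ be the least integer with $b_d>l$. It remains to show that there is no open $d$-tuple. We have $d\geqslant5$ and
$$l<s_{d-1}\leqslant2l<s_d .$$
Suppose that $a_1\leqslant\ldots\leqslant a_d$ is open, and put $y:=a_{d-1}$, $z:=a_d$.

\smallskip
\emph{Step 1: two estimates.} By Lemma \ref{sum}, $\sum a_i\geqslant2l$. Also $f(a_i)\geqslant a_i(M-3z)$ and $M-3z>0$. So \eqref{dim} gives $M-3z\leqslant2l+\eps$, that is, $z\geqslant2l/3$. Put $p:=M/3-l=(l+\eps)/3$. The restrictions on $l$ give $p\geqslant1$ and $l/4\leqslant p\leqslant l/2$. The function $f$ is concave and $f(p)=f(l)$. Hence
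\begin{equation}\label{top}
f(z)\geqslant f(l)=l(l+\eps).
\end{equation}

For $i\leqslant d-1$ put $\beta_i:=lb_i/s_{d-1}<b_i$. Then $\beta_{d-1}=l/2$, and $\beta_i\leqslant l/4$ for $i\leqslant d-2$. By \eqref{seq}, $\sum\beta_i=l$ and $3\sum\beta_i^2=l^2$. Therefore
\begin{equation}\label{exact}
\sum_{i=1}^{d-1}f(\beta_i)+f(l)=2\dim G .
\end{equation}

Call a $(d-1)$-tuple \emph{heavy} if, for every $j$, any $j$ of its entries have sum at least $s_j$. By Lemma \ref{sum}, open $(d-1)$-tuples are heavy. For $1\leqslant u\leqslant l/2$ put $f_u(t):=f(\min(t,u))$. Since $l/2\leqslant M/6$, this function is concave and nondecreasing, and $f(t)\geqslant f_u(t)$ for $t\leqslant M/3-u$. So \eqref{kar} shows that every heavy tuple $(x_i)$ with all $x_i\leqslant M/3-u$ satisfies
\begin{equation}\label{heavy}
\sum_{i=1}^{d-1}f(x_i)\geqslant\sum_{i=1}^{d-1}f_u(b_i)>\sum_{i=1}^{d-1}f_u(\beta_i).
\end{equation}
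The last inequality is strict because $\beta_1<b_1=1\leqslant u$.

\smallskip
\emph{Step 2: $y$ is large.} If $y\leqslant M/3-l/2$, apply \eqref{heavy} to $(a_1,\ldots,a_{d-1})$ with $u=l/2$. Together with \eqref{top} and \eqref{exact} this gives $\sum f(a_i)>2\dim G$, contrary to \eqref{dim}. Hence
\begin{equation}\label{ylarge}
y>M/3-l/2=(5l+2\eps)/6 .
\end{equation}

\smallskip
\emph{Step 3: the tuple $(a_1,\ldots,a_{d-2},e)$ is heavy, where $e:=\max(z-y,1)$.} If the last two factors are not dual, this tuple is open by Lemma \ref{moves}(i), and hence heavy. So assume that they are dual; then $e=1$.

We have $a_{d-3}<l$. Otherwise, since $f(a_1)\geqslant\min(f(1),f(l))>2l$, we would get $\sum f(a_i)>4f(l)+2l\geqslant2\dim G$.

Suppose that two disjoint nonempty subfamilies of $a_1,\ldots,a_{d-2}$ have the same sum. Pick one entry from each. If they differ, delete the smaller one and subtract it from the larger one. By Lemma \ref{moves}(i) there is still an open orbit. The two subfamilies still have the same positive sum, and the number of entries has dropped. Repeating this, we eventually pick two equal entries. They are less than $l$, because at most one of $a_1,\ldots,a_{d-2}$ equals $l$. So the corresponding factors are dual. Together with the last two factors, they contradict Lemma \ref{moves}(ii).

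Thus all subset sums of $a_1,\ldots,a_{d-2}$ are distinct, and any $j$ of these numbers have sum at least $2^j-1$. Hence any $j$ entries of $(a_1,\ldots,a_{d-2},1)$ have sum at least $2^{j-1}\geqslant s_j$, as claimed.

\smallskip
\emph{Step 4: conclusion.} Apply \eqref{heavy} to the tuple of Step 3 with $u=p$; this is allowed since $M/3-p=l$. We have $f_p(\beta_i)=f(\beta_i)$ for $i\leqslant d-2$ and $f_p(\beta_{d-1})=f(l)$. So \eqref{exact} gives
$$\sum_{i=1}^{d-2}f(a_i)+f(e)>2\dim G-f(l/2).$$
Comparing with \eqref{dim}, we obtain
\begin{equation}\label{last}
f(y)+f(z)-f(e)<f(l/2)=l(5l+2\eps)/4 .
\end{equation}

If $y<z$, the left-hand side of \eqref{last} equals $2y(M-3z)\geqslant6yp$. By \eqref{ylarge} it exceeds $p(5l+2\eps)$. This is impossible, since $p\geqslant l/4$.

If $y=z$, the left-hand side is at least $2f(l)-f(1)$, by \eqref{top}. We have
$$4\bigl(2f(l)-f(1)-f(l/2)\bigr)=\begin{cases}3l^2-10l+8&\text{if }\eps=1,\\ 3l^2-22l+16&\text{if }\eps=-1.\end{cases}$$
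This is positive, contrary to \eqref{last}, except in types ${\sf D}_4$, ${\sf D}_5$, ${\sf D}_6$. In these types $d=5,5,6$ respectively. Every factor has dimension at least $2l-2$, and the last two have dimension at least $l(l-1)/2$. So the product has dimension at least $30>28$ in type ${\sf D}_4$, and at least $70>66$ in type ${\sf D}_6$. In type ${\sf D}_5$, Step 3 gives $a_3>1$, hence $\dim F_{a_3}\geqslant10$, and the product has dimension at least $46>45$. In each case \eqref{dim} fails. \qed

\section{Proof of Theorem \ref{length}: exceptional groups}

We again use the Corollary of Theorem \ref{conv}. Types ${\sf E}_6$ and ${\sf G}_2$ are settled by (P4) and (P5).

\smallskip
\emph{Types ${\sf F}_4$ and ${\sf E}_8$.} In type ${\sf F}_4$ there are at most three factors, by (P4). In type ${\sf E}_8$ we have $\dim G/P_{\varpi_8}=57$ and $\dim G/P_{\varpi_j}\geqslant78$ for $j\neq8$. Since $3\cdot57+78>248$, the only candidate with four factors is $(G/P_{\varpi_8})^4$, and (P5) excludes it.

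We now construct an open orbit with three factors in both types. Let $\epsilon_i$ be the coordinate vectors, and put
$$\xi_1=\epsilon_1+\epsilon_2,\qquad\xi_2=\epsilon_1-\epsilon_2,\qquad\xi_3=-2\epsilon_1 .$$
Let $Q_i\supset T$ be the parabolic subgroup whose roots are the $\alpha$ with $(\alpha,\xi_i)\geqslant0$, and let $o_i\in G/Q_i$ be the base point. Let $\mathfrak n_i\simeq\mathfrak g/{\rm Lie}(Q_i)$ be the sum of the remaining root spaces. The nonzero coordinates of any one root have the same absolute value. It follows that $\mathfrak n_3\cap(\mathfrak n_1+\mathfrak n_2)=0$. It also follows that the roots of $\mathfrak n:=\mathfrak n_1\cap\mathfrak n_2$ are $-\epsilon_1\pm\epsilon_j$ for $j\geqslant3$, together with $-\epsilon_1$ in type ${\sf F}_4$. Consider the map
$$G\times\mathfrak n\to G/Q_1\times G/Q_2\times G/Q_3,\qquad(g,x)\mapsto g\cdot(\exp(x)o_1,o_2,o_3).$$
Its differential at $(1,0)$ is a map $\mathfrak g\oplus\mathfrak n\to\mathfrak n_1\oplus\mathfrak n_2\oplus\mathfrak n_3$, which is onto on each $T$-weight space. So the map is dominant.

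Let $L\supset T$ be the Levi subgroup whose roots are orthogonal to $\epsilon_1$ and $\epsilon_2$. It fixes every $o_i$. It acts on $\mathfrak n$ as the group $k^\times\cdot{\bf SO}_5$, respectively $k^\times\cdot{\bf SO}_{12}$, in its standard representation, and so has a dense orbit in $\mathfrak n$. Hence $G$ has a dense orbit in the triple product.

\smallskip
\emph{Type ${\sf E}_7$.} By (P5) three factors are possible, and we must exclude four. Here $\dim G=133$, and the dimensions of $G/P_{\varpi_j}$ for $j=1,\ldots,7$ are $33$, $42$, $47$, $53$, $50$, $42$, $27$. By (P5), the index $1$ cannot occur three times and the index $7$ cannot occur four times. The remaining quadruples of total dimension at most $133$ are those in the first column of Table 2. By (P1) it suffices to show that none of them is primitive.

Write $\omega:=\varpi_7$. All simple modules are self-dual, so $E_\nu$ occurs in $E_\mu\otimes E_\eta$ if and only if $(\mu,\eta,\nu)$ lies in the monoid $\Gamma$ of triples from (P6). This monoid is stable under permutations and contains every $(\mu,\mu,0)$. By the PRV theorem it contains $(\mu,\eta,\nu)$ whenever $\mu-\eta\in W\nu$.

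Let the roots have squared length $2$. The weights of squared length $3/2$, $2$, $4$ form the orbits $W\omega$, $W\varpi_1$, $W\varpi_6$ respectively, since there are no other dominant weights of these lengths. With $\theta:=\epsilon_8-\epsilon_7$ and $\kappa:=\frac12(\epsilon_1+\ldots+\epsilon_6)$ we have
\begin{gather*}
\varpi_1=\theta,\qquad\varpi_2=\kappa+\theta,\qquad\varpi_3=\kappa-\epsilon_1+\tfrac32\theta,\\
\varpi_5=\epsilon_4+\epsilon_5+\epsilon_6+\tfrac32\theta,\qquad\varpi_6=\epsilon_5+\epsilon_6+\theta,\qquad\omega=\epsilon_6+\tfrac12\theta .
\end{gather*}
Computing the length of the difference of the first two entries, we find that $\Gamma$ contains
\begin{gather*}
(\varpi_1,\omega,\omega),\quad(\varpi_6,\omega,\omega),\quad(\varpi_1,\varpi_2,\omega),\quad(\varpi_2,\varpi_6,\omega),\quad(\varpi_5,\varpi_6,\omega),\\
(\varpi_5,\varpi_1+\varpi_6,\omega),\quad(\varpi_3,\varpi_1+\omega,\omega),\quad(2\omega,\varpi_6,\varpi_1),\quad(2\omega,\varpi_3,\varpi_6).
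\end{gather*}
In each row of Table 2, and for both listed weights $\nu$, the triples $(\mu_1,\mu_2,\nu)$ and $(\mu_3,\mu_4,\nu)$ are sums of permutations of these nine triples and of triples $(\mu,\mu,0)$.

\medskip
\begin{center}
{\sc Table 2}\\[2mm]
\begin{tabular}{l||c|c|c}
indices&$(\mu_1,\mu_2)$&$(\mu_3,\mu_4)$&$\nu$\\ \hline
$7,1,7,j$ \ ($j=1,6$)&$(\omega,\varpi_1)$&$(\omega,\varpi_j)$&$\omega$, \ $\varpi_2$\\
$7,1,7,2$&$(2\omega,\varpi_1)$&$(\omega,\varpi_2)$&$\varpi_6$, \ $\omega+\varpi_2$\\
$7,7,7,j$ \ ($j=1,6$)&$(2\omega,\omega)$&$(\omega,\varpi_j)$&$\omega$, \ $\omega+\varpi_j$\\
$7,7,7,2$&$(\omega,\omega)$&$(\omega,\varpi_2)$&$\varpi_1$, \ $\varpi_6$\\
$7,7,7,3$&$(2\omega,2\omega)$&$(2\omega,\varpi_3)$&$\varpi_6$, \ $2\omega+\varpi_1$\\
$7,7,7,5$&$(2\omega,2\omega)$&$(\omega,\varpi_5)$&$\varpi_6$, \ $\varpi_1+\varpi_6$
\end{tabular}
\end{center}
\medskip

So $E_{\mu_1}\otimes E_{\mu_2}$ and $E_{\mu_3}\otimes E_{\mu_4}$ have two nonisomorphic simple submodules in common, and $c^0_{\mu_1,\mu_2,\mu_3,\mu_4}\geqslant2$. Hence none of these quadruples is primitive, and $\prim(G)=3$. \qed

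\end{document}
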